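\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Rank two Ulrich bundles on adjoint and canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex projective surface $S$ carries an Ulrich bundle of rank two with respect to $K_S+4A$, for every ample divisor $A$. The existence problem of Eisenbud and Schreyer is now known to have a negative answer in general. Our result answers it positively, in rank two, for the embeddings given by Reider's theorem.

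The same construction applies to all $m$-canonical embeddings of surfaces with $m\geq3$, and to canonical embeddings of regular surfaces. In particular, every smooth quintic surface is a linear Pfaffian.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ on a smooth projective variety $X\subset\PP^N$ is \emph{Ulrich} if $E(-1),\dots,E(-\dim X)$ have no cohomology. The basic existence results are the following.

\begin{theorem}[\cite{HUB,ESW}]
Every smooth complete intersection and every smooth projective curve carries an Ulrich bundle.
\end{theorem}

Eisenbud and Schreyer asked in \cite{ESW} whether every projective variety carries an Ulrich sheaf, and what the smallest possible rank is. On a surface $S$ with hyperplane class $H$ they singled out the Ulrich bundles of rank two and determinant $K_S+3H$. These are called \emph{special}, and they express the Chow form of $S$ as a Pfaffian. Anghel has recently shown that Bogomolov's inequality obstructs existence in every rank.

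\begin{theorem}[\cite{An1,An2}]\label{Obstruction}
Let $H$ be an ample and globally generated divisor on a smooth complex projective surface $S$. If $(S,H)$ carries an Ulrich bundle, then
\[
H^2\geq K_S^2-8\chi(\OO_S).
\]
There are very ample polarizations violating this inequality.
\end{theorem}

The problem is therefore to decide how positive $H$ has to be; see \cite[Remark 6.1]{An2} and \cite[Introduction]{Lo26}. Coskun and Huizenga \cite{CH} constructed Ulrich bundles of rank two for large multiples of any polarization on a surface, with a threshold depending on the surface. In this paper we give a condition of Fujita type, which is the same for all surfaces.

\begin{theorem}[See Theorem \ref{MainTheorem} and Corollary \ref{MainCorollary}]\label{IntroAdjoint}
Let $S$ be a smooth complex projective surface and $A$ an ample divisor on $S$. Then $S$ carries a special Ulrich bundle with respect to the very ample divisor $K_S+4A$.

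More generally, let $A$ be nef and big and let $m\geq2$. Then $S$ carries a special Ulrich bundle with respect to $K_S+mA$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m$ is even;
\item $S$ is not of general type;
\item $h^0(jA)\geq2$ for some integer $1\leq j\leq\frac{m+1}{2}$.
\end{enumerate}
\end{theorem}

There is no assumption on the irregularity or on the Albanese map, and in the first two cases $A$ need not be effective. The theorem covers $H=mK_S$ for every minimal surface of general type and every $m\geq3$. For regular surfaces we also reach the canonical embedding itself.

\begin{theorem}[See Theorem \ref{CanonicalTheorem} and Corollary \ref{Quintic}]\label{IntroCanonical}
Every smooth complex projective surface with $q(S)=0$ and $K_S$ very ample carries a special Ulrich bundle with respect to $K_S$. In particular, every smooth quintic surface in $\PP^3$ is defined by the Pfaffian of a $10\times10$ skew-symmetric matrix of linear forms.
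\end{theorem}

Linear Pfaffian equations were known for all smooth quartic surfaces \cite{CKM} and for general surfaces of degree at most $15$ \cite{Be00}.

To prove these results we split $K_S+H=M_1+M_2$ and impose just enough points on each $M_i$ to remove its sections. This gives a sheaf $\II_{Z_1}(M_1)\oplus\II_{Z_2}(M_2)$ with the right numerical invariants, which we deform to a vector bundle. The directions of deformation come from the Serre construction. Riemann--Roch, together with bounds for paracanonical systems, shows that there are enough points for these directions to exist.

Smoothing the singular points of a torsion-free sheaf is an idea going back to Taubes \cite{Ta} and Artamkin \cite{Ar}. Deformations of such sheaves were used to construct Ulrich bundles in \cite{CH}, by Faenzi \cite{Fa} on K3 surfaces, and by Casnati \cite{Ca22} on a class of regular surfaces that includes pluricanonical ones. The last paper is the closest to ours. The Serre construction and twists by $\Pic^0(S)$ appear in \cite{Be16,Ca17,Lo21}. The additional ingredient here is Theorem \ref{Smoothing}, which smooths a sheaf whose obstruction space does not vanish. That space has dimension $p_g(S)$, and we find a smooth point on the quadratic cone of unobstructed second order directions. This is what allows $H-K_S$ to be arbitrarily small compared with $K_S$.

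We do not treat varieties of higher dimension. The cases that our method leaves out on surfaces are listed in Remark \ref{Open}.

\section{Preliminary}

Throughout, $S$ is a smooth connected complex projective surface with canonical divisor $K$. We write $p_g=h^0(K)$, $q=h^1(\OO_S)$ and $\chi=\chi(\OO_S)$, and we use additive notation for line bundles.

\subsection{Ulrich bundles: notations and conventions}

It is convenient not to require ampleness in the definition.

\begin{definition}[\textbf{Special Ulrich bundle}]
Let $H$ be a divisor on $S$. A nonzero vector bundle $E$ is \textbf{Ulrich with respect to $H$} if
\[
H^i(E(-H))=H^i(E(-2H))=0\qquad\text{for all }i.
\]
It is \textbf{special} if moreover it has rank two and $\det E=K+3H$.
\end{definition}

\begin{lemma}\label{Duality}
Let $F$ be a vector bundle of rank two with $\det F=K+H$ and $h^0(F)=\chi(F)=0$. Assume that $h^2(F)=0$ or that $h^0(H)>0$. Then $F(H)$ is a special Ulrich bundle.
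\end{lemma}

\begin{proof}
We have $F(-H)\cong F^\vee(K)$, so $h^i(F(-H))=h^{2-i}(F)$. If $h^0(H)>0$, then $h^2(F)=h^0(F(-H))\leq h^0(F)=0$. In both cases $F$ has no cohomology, and hence neither has $F(-H)$.
\end{proof}

For a coherent sheaf $G$ we denote by $\tr\colon\Ext^i(G,G)\to H^i(\OO_S)$ the trace, and by $\Ext^i(G,G)_0$ its kernel. We use the same notation after a twist by $K$. If $G$ has positive rank, then $\Ext^i(G,G)=\Ext^i(G,G)_0\oplus H^i(\OO_S)$. Yoneda products are written as compositions, and we have $\tr(\alpha\beta)=(-1)^{\deg\alpha\deg\beta}\tr(\beta\alpha)$; see \cite[Section 10.1]{HL}. Serre duality is given by the trace of the product. In particular,
\begin{equation}\label{TraceDual}
\tr\colon\Ext^2(G,G)\to H^2(\OO_S)\quad\text{is dual to}\quad H^0(K)\to\Hom(G,G(K)),\ \ s\mapsto s\cdot\mathrm{id}.
\end{equation}

\subsection{Useful lemmas}

Let $(\OO,\mm)$ be the local ring of a point $p\in S$. The Koszul resolution $0\to\OO\to\OO^2\to\mm\to0$ gives isomorphisms
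\begin{equation}\label{LocalExt}
\Ext^2_{\OO}(\OO/\mm,N)\cong\Ext^1_{\OO}(\mm,N)\cong N/\mm N,
\end{equation}
functorial in the $\OO$-module $N$.

We say that a finite set $Z\subset S$ has the \emph{Cayley--Bacharach property} for a line bundle $D$ if, for every $p\in Z$, each section of $D$ vanishing on $Z\setminus\{p\}$ also vanishes at $p$.

\begin{lemma}[\textbf{Serre construction}, {\cite[Theorem 5.1.1]{HL}}]\label{Serre}
Let $M,M'$ be line bundles, and let $Z$ be a reduced finite set with the Cayley--Bacharach property for $K+M-M'$. Then there is a class in $\Ext^1(\II_Z(M),M')$ whose germ at every point of $Z$ is nonzero.
\end{lemma}

The next lemma is a form of Hensel's lemma for the deformation space of a sheaf.

\begin{lemma}\label{Hensel}
Let $G$ be a coherent sheaf of positive rank and $\xi\in\Ext^1(G,G)_0$. Assume that $\xi^2=0$ and that the map
\[
\Ext^1(G,G)_0\longrightarrow\Ext^2(G,G)_0,\qquad\eta\longmapsto\xi\eta+\eta\xi,
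\]
is surjective. Then there is a coherent sheaf on $S\times\Spec\C[[t]]$, flat over $\C[[t]]$, with special fibre $G$ and first order deformation class $\xi$.
\end{lemma}

\begin{proof}
Choose a finite locally free resolution $P^\bullet$ of $G$. By \cite{FIM}, the infinitesimal deformations of $G$ are governed by the Dolbeault differential graded Lie algebra $\mathfrak g$ of $\mathcal{H}om^\bullet(P^\bullet,P^\bullet)$: they are the solutions of
\begin{equation}\label{MC}
dx+\tfrac12[x,x]=0
\end{equation}
modulo gauge equivalence. The kernel $\mathfrak g_0$ of the trace is a subalgebra. Since $G$ has positive rank, its cohomology is $\Ext^\bullet(G,G)_0$, with the graded commutator as bracket. We solve \eqref{MC} with $x=\sum_{i\geq1}t^ix_i$ and $x_i\in\mathfrak g_0^1$.

Let $x_1$ be a cocycle representing $\xi$. Since $\xi^2=0$, we can choose $x_2$ so that \eqref{MC} holds modulo $t^3$. Suppose that $x_1,\dots,x_n$ solve \eqref{MC} modulo $t^{n+1}$, where $n\geq2$. By the Jacobi identity, the coefficient $c$ of $t^{n+1}$ in $\frac12[x,x]$ is a cocycle. Adding a cocycle $y$ to $x_n$ preserves the equation modulo $t^{n+1}$ and replaces $c$ by $c+[x_1,y]$. By surjectivity we can make this a coboundary, and then choose $x_{n+1}$.

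Each coefficient is changed at most once, and $x_1$ is never changed. We obtain a formal deformation, which is algebraic by Grothendieck's existence theorem.
\end{proof}

\section{Bounds for adjoint linear systems on surfaces}\label{Bounds}

In this section we compare the dimensions of adjoint systems with those of canonical and paracanonical systems. The former will count our points, and the latter the conditions that the points have to satisfy.

For a nef and big divisor $N$, the Kawamata--Viehweg vanishing theorem gives $h^1(K+N)=h^2(K+N)=0$. Hence
\begin{equation}\label{RR}
n(N)\coloneqq h^0(K+N)=\chi+\tfrac12N\cdot(K+N).
\end{equation}
This number depends only on the numerical class of $N$.

\begin{lemma}\label{Fibration}
Assume that $\kappa(S)\geq0$, and let $N$ be nef and big. Then $n(N)\geq\chi+1$. If $f\colon S\to B$ is a fibration with connected fibres over a curve of genus $b\geq1$, then $n(N)\geq\chi+b$.
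\end{lemma}

\begin{proof}
The first claim follows from \eqref{RR}, since $K\cdot N\geq0$ and $N^2>0$.

For the second, a general fibre $C$ of $f$ has positive genus. The relative canonical divisor of the relatively minimal model is nef, by Arakelov's theorem in genus at least two and by the canonical bundle formula in genus one; see \cite{Be82,BHPV}. Thus $K-f^*K_B$ is pseudo-effective. The Hodge index theorem gives $N\cdot C\geq1$, so $K\cdot N\geq2b-2$. The even integer $N\cdot(K+N)$ is therefore at least $2b$.
\end{proof}

\begin{proposition}\label{Paracanonical}
Let $N$ be a nef and big divisor on $S$, and let $P\in\Pic^0(S)$ be general. Then:
\begin{enumerate}[(a)]
\item either $h^0(K+P)=0$ or $h^0(K+P)<n(N)$;
\item $p_g\leq2n(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\kappa(S)=-\infty$, then $S$ is covered by curves on which $K$ has negative degree, so $h^0(K+P)=p_g=0$. We may thus assume $\kappa(S)\geq0$. By semicontinuity $h^0(K+P)\leq p_g$, so both claims hold whenever $n(N)>p_g$.

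If $q=0$, Lemma \ref{Fibration} gives $n(N)\geq\chi+1=p_g+2$. If the Albanese image is a curve, then $S$ is fibred over a curve of genus $q$, and $n(N)\geq\chi+q=p_g+1$.

Suppose now that the Albanese image is a surface. The generic vanishing theorem \cite{GL} gives $h^i(K+P)=0$ for $i>0$. Hence $h^0(K+P)=\chi<n(N)$, which is (a). For (b) we distinguish three cases.
\begin{itemize}
\item If $\kappa(S)=0$, then $p_g\leq1\leq n(N)$.
\item If $\kappa(S)=1$, then $S$ has an elliptic fibration over a curve of genus $b\geq q-1\geq1$. So $n(N)\geq\chi+q-1=p_g$.
\item If $\kappa(S)=2$, then $p_g\geq2q-4$ by \cite{Be82}. So $2n(N)\geq2\chi+2=2p_g-2q+4\geq p_g$.\qedhere
\end{itemize}
\end{proof}

We will also use the following elementary fact. If $h^0(D)>0$ and $h^0(D')\geq2$, then
\begin{equation}\label{Pencil}
h^0(D)<h^0(D+D').
\end{equation}
Indeed, the addition map $|D|\times|D'|\to|D+D'|$ has finite fibres.

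\begin{lemma}\label{Odd}
Let $A$ be nef and big, and let $k\geq1$.
\begin{enumerate}[(a)]
\item Either $h^0(K+A)=0$ or $h^0(K+A)<n((k+1)A)$.
\item Assume that $S$ is not of general type, or that $h^0(jA)\geq2$ for some $1\leq j\leq k+1$. Then either $h^0(K-A)=0$ or $h^0(K-A)<n(kA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $K+A$ is effective, then $A\cdot(K+A)\geq0$. By \eqref{RR},
\[
n((k+1)A)-n(A)=\tfrac k2\,A\cdot\bigl(K+(k+2)A\bigr)>0.
\]

(b) Suppose that $K-A$ is effective. Then $K$ is big, so $h^0(jA)\geq2$ for some $j\leq k+1$. We may assume $j\geq2$, since $h^0(A)\geq2$ implies $h^0(2A)\geq2$. As $K\cdot A\geq0$, the function $i\mapsto n(iA)$ is increasing for $i\geq1$. Now \eqref{Pencil} gives
\[
h^0(K-A)<h^0(K+(j-1)A)\leq n(kA).\qedhere
\]
\end{proof}

\section{Ulrich bundles on adjoint and canonical surfaces}

We first prove the smoothing theorem and turn it into a numerical criterion. The main results then follow from the bounds of Section \ref{Bounds}.

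\subsection{Lemmas: smoothing theorem and reduction lemma}

Given line bundles $M_1$ and $M_2$, we write
\[
D_1\coloneqq K+M_1-M_2,\qquad D_2\coloneqq K+M_2-M_1.
\]

\begin{theorem}[\textbf{Smoothing theorem}]\label{Smoothing}
Let $Z_1,Z_2\subset S$ be disjoint reduced finite sets, possibly empty. Assume that:
\begin{enumerate}[(a)]
\item $Z_i$ has the Cayley--Bacharach property for $D_i$, for $i=1,2$;
\item $H^0(\II_{Z_i}^2(D_i))=0$ for $i=1,2$;
\item $H^0(\II_{Z_1\cup Z_2}(K))=0$.
\end{enumerate}
Put $G_i=\II_{Z_i}(M_i)$ and $G=G_1\oplus G_2$. Then there is a vector bundle $F$ of rank two on $S$ with
\[
\det F=M_1+M_2,\qquad\chi(F)=\chi(G),\qquad h^l(F)\leq h^l(G)\ \text{ for all }l.
\]
\end{theorem}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. At a point $p\in Z_i$ the stalks of $G_i$ and $G_j$ are $\mm$ and $\OO$. The germ at $p$ of a class in $\Ext^1(G_i,G_j)$ thus lies in $\Ext^1_\OO(\mm,\OO)\cong\C$. We call the class \emph{nondegenerate} if this germ is nonzero for every $p\in Z_i$.

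\smallskip
\noindent\emph{Step 1. There are nondegenerate classes $a\in\Ext^1(G_1,G_2)$ and $b\in\Ext^1(G_2,G_1)$ with $ba=0$ and $ab=0$.}

Since $G_i$ is locally free near $Z_j$, we have $\Ext^1(G_i,\OO_{Z_j})=0$. Hence $\Ext^1(G_i,G_j)\to\Ext^1(G_i,M_j)$ is surjective. By (a) and Lemma \ref{Serre}, there are nondegenerate classes $a_0\in\Ext^1(G_1,G_2)$ and $b_0\in\Ext^1(G_2,G_1)$.

Let $\delta_i\in\Ext^1(\OO_{Z_i},G_i)$ be the class of the sequence $0\to G_i\to M_i\to\OO_{Z_i}\to0$. For $u\in\Hom(G_2,\OO_{Z_1})$ and $v\in\Hom(G_1,\OO_{Z_2})$, put
\[
a=a_0+\delta_2v,\qquad b=b_0+\delta_1u.
\]
The germs of $\delta_2v$ along $Z_1$ vanish, and so do those of $\delta_1u$ along $Z_2$. So $a$ and $b$ are nondegenerate. Moreover $u\delta_2\in\Ext^1(\OO_{Z_2},\OO_{Z_1})=0$. By the symmetry of the trace,
\begin{equation}\label{Affine}
\tr(ba)=\tr(b_0a_0)\pm\tr(ua_0\delta_1)\pm\tr(vb_0\delta_2).
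\end{equation}

Since $a_0$ is nondegenerate, \eqref{LocalExt} shows that $ua_0\delta_1$ runs through all of $\Ext^2(\OO_{Z_1},\OO_{Z_1})\cong\C^{Z_1}$ as $u$ varies. Likewise $vb_0\delta_2$ runs through $\Ext^2(\OO_{Z_2},\OO_{Z_2})$. For $Z=Z_1\cup Z_2$, the trace $\Ext^2(\OO_Z,\OO_Z)\to H^2(\OO_S)$ is dual to the evaluation map $H^0(K)\to H^0(K|_Z)$, by \eqref{TraceDual}. It is therefore surjective by (c). In view of \eqref{Affine}, we can choose $u$ and $v$ with $\tr(ba)=0$. Then also $\tr(ab)=0$.

Each $G_i$ is torsion-free of rank one, so $\Hom(G_i,G_i(K))=H^0(K)$. By \eqref{TraceDual}, the trace is injective on $\Ext^2(G_i,G_i)$. Hence $ba=0$ and $ab=0$.

We now put $\xi=a+b\in\Ext^1(G,G)_0$. It satisfies $\xi^2=ba+ab=0$.

\smallskip
\noindent\emph{Step 2. The map $\eta\mapsto\xi\eta+\eta\xi$ from $\Ext^1(G,G)_0$ to $\Ext^2(G,G)_0$ is surjective.}

By Serre duality, it suffices to show that an element $\varphi\in\Hom(G,G(K))_0$ satisfying $\varphi\xi=\xi\varphi$ in $\Ext^1(G,G(K))$ is zero. Write
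\[
\varphi=\begin{pmatrix}s&\sigma_1\\ \sigma_2&-s\end{pmatrix},\qquad
\xi=\begin{pmatrix}0&b\\ a&0\end{pmatrix},
\]
where $s\in H^0(K)$ and $\sigma_i\in\Hom(G_j,G_i(K))=H^0(\II_{Z_i}(D_i))$. The four entries of the equation are
\[
\sigma_1a=b\sigma_2,\qquad\sigma_2b=a\sigma_1,\qquad 2sa=0,\qquad 2sb=0.
\]

Let $p\in Z_1$. The germ of $b$ at $p$ vanishes, because $G_2$ is locally free there. Hence the germ of $\sigma_1a$ vanishes. By \eqref{LocalExt}, this germ is a nonzero multiple of the class of $\sigma_1$ in $\Ext^1_\OO(\mm,\mm)\cong\mm/\mm^2$. Thus $\sigma_1$ vanishes to order at least two along $Z_1$, and $\sigma_1=0$ by (b). In the same way $\sigma_2=0$.

Taking germs in the last two equations, we see that $s$ vanishes on $Z_1$ and on $Z_2$. So $s=0$ by (c).

\smallskip
\noindent\emph{Step 3. Construction of $F$.}

By Lemma \ref{Hensel}, there is a flat deformation $\mathcal G$ of $G$ over $\C[[t]]$ with first order class $\xi$. We claim that its generic fibre is locally free. The locus where $\mathcal G$ is not locally free is closed, hence proper over $\C[[t]]$, and it meets the special fibre in $Z_1\cup Z_2$. It is therefore enough to work over the local ring of $S\times\Spec\C[[t]]$ at $(p,0)$, for $p\in Z_1\cup Z_2$.

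Let $x,y$ be local coordinates at $p$. The stalk $G_p\cong\mm\oplus\OO$ is the cokernel of $(x,y,0)\colon\OO\to\OO^3$. By flatness this resolution lifts, so the stalk of $\mathcal G$ is the cokernel of a map
\[
(x+t\alpha,\ y+t\beta,\ t\gamma).
\]
Up to a nonzero scalar, the value $\gamma(p,0)$ is the component of the germ of $\xi$ in $\Ext^1_\OO(\mm,\OO)$. It is nonzero because $a$ and $b$ are nondegenerate. So $\gamma$ is a unit, and the cokernel is free once $t$ is inverted. This proves the claim.

The exponential identifies the kernel of $\Pic(S\times\Spec\C[[t]])\to\Pic(S)$ with $H^1(\OO_S)\otimes t\C[[t]]$, which is divisible. After twisting $\mathcal G$ by an element of this kernel, we may assume that $\det\mathcal G$ is the pullback of $M_1+M_2$. By flatness and semicontinuity, the generic fibre then has all the required properties over $\C((t))$. We spread it out over a finitely generated $\C$-subalgebra of $\C((t))$ and take for $F$ the fibre over a general closed point.
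\end{proof}

\begin{remark}
When $p_g>0$ the sheaf $G$ always has $\Ext^2(G,G)_0\neq0$, however many points are used. This is due to the diagonal homomorphisms $(s,-s)$. Step 2 shows that none of them survives to first order in the direction $\xi$.
\end{remark}

\begin{lemma}[\textbf{Reduction lemma}]\label{Reduction}
Let $M_1+M_2=K+H$, and assume that $h^2(M_1)=h^2(M_2)=0$ or that $h^0(H)>0$. Suppose that there are integers $n_1,n_2$ such that:
\begin{enumerate}[(1)]
\item $n_1+n_2=\chi(M_1)+\chi(M_2)$, and $n_i\geq h^0(M_i)$ for $i=1,2$;
\item for each $i$, either $h^0(D_i)=0$ or $h^0(D_i)<n_i$;
\item $n_1+n_2\geq p_g$.
\end{enumerate}
Then $S$ carries a special Ulrich bundle with respect to $H$.
\end{lemma}

\begin{proof}
Choose $n_1+n_2$ general points and divide them into sets $Z_1,Z_2$ of sizes $n_1,n_2$. By (2), no nonzero section of $D_i$ vanishes on $Z_i$, or on $Z_i$ with one point removed. This gives conditions (a) and (b) of Theorem \ref{Smoothing}. Condition (c) follows from (3).

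By (1), the sheaf $G$ has $h^0(G)=\chi(G)=0$. Also $h^2(G)=h^2(M_1)+h^2(M_2)$. Hence Lemma \ref{Duality} applies to the bundle $F$ given by Theorem \ref{Smoothing}.
\end{proof}

\subsection{Ulrich bundles for adjoint polarizations}

\begin{theorem}\label{MainTheorem}
Let $A$ be a nef and big divisor on $S$, and let $m\geq2$. Assume that $m$ is even, or that $S$ is not of general type, or that $h^0(jA)\geq2$ for some $1\leq j\leq\frac{m+1}2$. Then $S$ carries a special Ulrich bundle with respect to $H=K+mA$.
\end{theorem}

\begin{proof}
We will take $M_i=K+N_i$, where $N_1,N_2$ are nef and big and $N_1+N_2=mA$, and we put $n_i=n(N_i)$. The line bundles $M_i$ have no higher cohomology. So only conditions (2) and (3) of Lemma \ref{Reduction} need to be checked.

Suppose that $m=2k$. Take $N_1=kA+P$ and $N_2=kA-P$, with $P\in\Pic^0(S)$ general. Then
\[
n_1=n_2=n(kA),\qquad D_1=K+2P,\qquad D_2=K-2P.
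\]
Both $2P$ and $-2P$ are general, so (2) and (3) are the two parts of Proposition \ref{Paracanonical}.

Suppose that $m=2k+1$, where $k\geq1$. Take $N_1=(k+1)A$ and $N_2=kA$. Then $D_1=K+A$ and $D_2=K-A$, so (2) is Lemma \ref{Odd}. Proposition \ref{Paracanonical}(b) gives $n_i\geq p_g/2$ for each $i$, and (3) follows.
\end{proof}

\begin{corollary}\label{MainCorollary}
For every ample divisor $A$, the surface $S$ embedded by $|K+4A|$ carries a special Ulrich bundle.
\end{corollary}

\begin{proof}
The divisor $K+4A$ is very ample by \cite{Re}. Apply Theorem \ref{MainTheorem} with $m=4$.
\end{proof}

\begin{corollary}\label{Pluricanonical}
Let $S$ be a minimal surface of general type, and let $m\geq3$. Then $S$ carries a special Ulrich bundle with respect to $mK$. If $|mK|$ defines a birational morphism $\phi\colon S\to X\subset\PP^N$, then $X$ carries an Ulrich sheaf of rank two.
\end{corollary}

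\begin{proof}
The divisor $A=K$ is nef and big, and $h^0(2K)=K^2+\chi\geq2$. So Theorem \ref{MainTheorem} applies to $K+(m-1)A$ and gives a special Ulrich bundle $E$.

Let $\pi\colon X\to\PP^2$ be a finite linear projection. The complex $R(\pi\phi)_*E$ has no cohomology after a twist by $\OO(-1)$ or $\OO(-2)$. Since $\OO,\OO(1),\OO(2)$ is a full exceptional collection, the complex is a direct sum of shifts of $\OO_{\PP^2}$. Thus $\pi_*(\phi_*E)$ is a trivial bundle, which means that $\phi_*E$ is an Ulrich sheaf \cite[Section 2]{ESW}.
\end{proof}

The two summands of $H-K$ need not be proportional.

\begin{proposition}\label{TwoSummands}
Let $N_1,N_2$ be nef and big divisors with $h^0(N_i)\geq2$. Then $S$ carries a special Ulrich bundle with respect to $K+N_1+N_2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Reduction} with $M_i=K+N_i$ and $n_i=n(N_i)$. For $\{i,j\}=\{1,2\}$ we have $D_i+N_j=M_i$, so (2) follows from \eqref{Pencil}. Condition (3) holds because $N_1$ is effective.
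\end{proof}

\begin{remark}\label{Hirzebruch}
A term proportional to $K$ is necessary. Let $Y_n$ be the Hirzebruch--Kummer surface of exponent $n\geq6$ attached to the complete quadrangle. It has an ample and globally generated divisor $H_n$ with $K=(n-2)H_n$; see \cite[Section 1.2]{AC}. By \cite{Hi},
\[
K^2=5n^3(n-2)^2,\qquad c_2=n^3(2n^2-10n+15).
\]
Hence $H_n^2=5n^3$ and $K^2-8\chi=\frac13n^3(n^2-10)$. By Theorem \ref{Obstruction}, there is no Ulrich bundle for $mH_n$ when $15m^2<n^2-10$. By Theorem \ref{MainTheorem}, there is one of rank two for every $m\geq n$. On these surfaces the threshold is thus determined up to a factor that tends to $\sqrt{15}$.
\end{remark}

\subsection{Ulrich bundles on canonical surfaces}

On a regular surface we can take $M_i=K$. The group $H^2(K)$ then provides the one extra point needed for the Cayley--Bacharach property.

\begin{theorem}\label{CanonicalTheorem}
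Assume that $q=0$ and $p_g>0$. Then $S$ carries a special Ulrich bundle with respect to $K$.
\end{theorem}

\begin{proof}
Take $M_1=M_2=K$ and $n_1=n_2=\chi(K)=p_g+1$. Then $D_1=D_2=K$, so $h^0(M_i)=h^0(D_i)=p_g<n_i$. As $H=K$ has a nonzero section, Lemma \ref{Reduction} applies.
\end{proof}

\begin{corollary}\label{Quintic}
Every smooth quintic surface $S\subset\PP^3$ is defined by the Pfaffian of a $10\times10$ skew-symmetric matrix of linear forms.
\end{corollary}

\begin{proof}
Here $q=0$ and $K=\OO_S(1)$. Theorem \ref{CanonicalTheorem} gives an Ulrich bundle of rank two with determinant $\OO_S(4)$. By \cite[Section 2]{Be00}, on a smooth hypersurface of degree $d$, an Ulrich bundle of rank two with determinant $\OO(d-1)$ is the cokernel of a $2d\times2d$ skew-symmetric matrix of linear forms whose Pfaffian defines the hypersurface.
\end{proof}

\begin{proposition}\label{Regular}
Assume that $q=0$, and let $A$ be nef and big with $h^0(A)\geq2$ and $h^0(K+A)>0$. Then $S$ carries a special Ulrich bundle with respect to $H=K+A$.
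\end{proposition}

\begin{proof}
Take $M_1=H$ and $M_2=K$, with $n_1=h^0(H)+1$ and $n_2=p_g$. Since $\chi(H)=h^0(H)$ and $\chi(K)=p_g+1$, conditions (1) and (3) of Lemma \ref{Reduction} hold. We have $D_1=H$ and $D_2=K-A$, so (2) follows from \eqref{Pencil}.
\end{proof}

Together with Corollary \ref{Pluricanonical} and Theorem \ref{CanonicalTheorem}, this shows that a regular minimal surface of general type with $p_g\geq2$ carries a special Ulrich bundle with respect to $mK$ for every $m\geq1$.

\begin{remark}\label{Open}
Two cases on surfaces are not settled by our argument.

The first is $K+mA$ with $m$ odd, on a surface of general type where no small multiple of $A$ moves. For $m\geq3$ the proof needs only the inequality $h^0(K-A)<h^0(K+\frac{m-1}{2}A)$, which we cannot prove in general.

The second is the canonical and bicanonical embeddings of irregular surfaces. There the group $H^1(K)$ lowers the number of available points below what Lemma \ref{Reduction} requires.

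In higher dimension, we do not know whether $K_X+mA$ always carries an Ulrich bundle for some $m$ depending only on $\dim X$.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[An1]{An1} C.~Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[An2]{An2} C.~Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[AC]{AC} C.~Anghel and F.~Chindea, \emph{Geometric obstructions to lim Cohen--Macaulay sequences}, arXiv:2611.41725.

\bibitem[Ar]{Ar} I.~V.~Artamkin, \emph{Deforming torsion-free sheaves on an algebraic surface}, Math. USSR-Izv. 36 (1991).

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

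\bibitem[Be82]{Be82} A.~Beauville, \emph{L'in\'egalit\'e $p_g\geq2q-4$ pour les surfaces de type g\'en\'eral}, appendix to O.~Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France 110 (1982).

\bibitem[Be00]{Be00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[Be16]{Be16} A.~Beauville, \emph{Ulrich bundles on abelian surfaces}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[Ca17]{Ca17} G.~Casnati, \emph{Special Ulrich bundles on non-special surfaces with $p_g=q=0$}, Internat. J. Math. 28 (2017).

\bibitem[Ca22]{Ca22} G.~Casnati, \emph{Special Ulrich bundles on regular surfaces with non-negative Kodaira dimension}, Manuscripta Math. 167 (2022).

\bibitem[CKM]{CKM} E.~Coskun, R.~Kulkarni and Y.~Mustopa, \emph{Pfaffian quartic surfaces and representations of Clifford algebras}, Doc. Math. 17 (2012).

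\bibitem[CH]{CH} I.~Coskun and J.~Huizenga, \emph{Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp. 47 (2020).

\bibitem[ESW]{ESW} D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Fa]{Fa} D.~Faenzi, \emph{Ulrich bundles on K3 surfaces}, Algebra Number Theory 13 (2019).

\bibitem[FIM]{FIM} D.~Fiorenza, D.~Iacono and E.~Martinengo, \emph{Differential graded Lie algebras controlling infinitesimal deformations of coherent sheaves}, J. Eur. Math. Soc. 14 (2012).

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991).

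\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry, Vol. II, Birkh\"auser, 1983.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Lo21]{Lo21} A.~F.~Lopez, \emph{On the existence of Ulrich vector bundles on some irregular surfaces}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Lo26]{Lo26} A.~F.~Lopez, \emph{On the existence of smooth varieties of any dimension carrying no Ulrich bundles for some very ample line bundle}, arXiv:2609.06678.

\bibitem[Re]{Re} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ta]{Ta} C.~H.~Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. 19 (1984).

\end{thebibliography}

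\end{document}
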